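\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\begin{document}
\title[Singular polynomials]{Singular polynomials for the symmetric groups by induction on the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial in $N$ variables is singular for the parameter $\kappa_0$ if all Dunkl operators of the symmetric group $S_N$ annihilate it. Dunkl proved that for $\kappa_0=-\frac mn$, with $\gcd(m,n)=1$ and $2\le n\le N$, the singular polynomials of positive degree form $\lfloor N/n\rfloor$ irreducible $S_N$-modules, one of each isotype $(dn-1,n-1,\ldots,n-1,\rho)$ with $1\le\rho\le n-1$. We give a short proof. Taking the leading coefficient in one variable turns a singular module for $S_N$ into one for $S_{N-1}$. The resulting induction leaves only the isotype $(dn-1,n)$ to be excluded, and this is done by evaluating one nonsymmetric Jack polynomial at $(1,\ldots,1)$. The same induction leads to a short proof that the modules exist.
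\end{abstract}
\maketitle

\section{Introduction}

Let the symmetric group $S_N$ permute the variables $x_1,\ldots,x_N$. The Gaussian integral of $\prod_{i<j}|x_i-x_j|^{2\kappa}$ continues to a meromorphic function of $\kappa$, whose poles are the negative non-integral rationals with denominator at most $N$. Dunkl, de Jeu and Opdam \cite{DJO} showed that these are also the parameters at which the Dunkl operators have a nonconstant polynomial in their joint kernel. Dunkl constructed irreducible $S_N$-modules of such polynomials in \cite{D2}, and the main theorem of \cite{D3} is that there are no others. Our purpose is to give a simpler proof of that theorem. The method also proves existence, so we obtain the whole classification.

The proof in \cite{D3} uses Murphy elements to restrict the isotype. It then eliminates the remaining unwanted isotypes by finding a pole in a particular coefficient of a nonsymmetric Jack polynomial. This takes an insertion theorem for such coefficients, the hook-length theorems of Knop and Sahi, a differentiation formula from \cite{D2}, and an analysis of coinciding eigenvalues for partitions of arbitrary length. Later Enomoto \cite{E} (for $n\neq2$) and Etingof and Stoica \cite{ES} obtained a stronger result, the composition series of the polynomial representation of the rational Cherednik algebra, by means of the theory of its category $\mathcal O$. The KZ functor \cite{GGOR} also relates the problem to trivial submodules of Specht modules for the Hecke algebra, which were determined by Lyle \cite{L}. None of these results is needed here. We use the branching rule for $S_N$, the defining properties of nonsymmetric Jack polynomials for generic $\kappa$, and the Chu--Vandermonde sum.

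Section 2 describes the passage from $N$ to $N-1$ variables. It is an elementary instance of the parabolic degeneration of Griffeth, Gusenbauer, Juteau and Lanini \cite[Theorem 1.2]{GGJL}, who derived necessary conditions on the isotype from it. Section 3 evaluates the Jack polynomials of rectangular shape at $(1,\ldots,1)$. In Section 4 this value is shown to be incompatible with the isotype $(dn-1,n)$. Section 5 carries out the induction, in which no other unwanted isotype can arise, and so completes the proof of the theorem of \cite{D3}. Section 6 proves existence, and Section 7 restates the result in the notation of \cite{D3}.

Let $\mathbb N_0=\{0,1,2,\ldots\}$. For a composition $\alpha\in\mathbb N_0^N$ put $|\alpha|=\sum_i\alpha_i$ and $x^\alpha=\prod_ix_i^{\alpha_i}$. Exponents inside a list denote repetition, so that $1^N=(1,\ldots,1)$. The transposition of $x_i$ and $x_j$ is written $(i,j)$. The \emph{isotype} of an irreducible $S_N$-module is the partition of $N$ that labels it. The Dunkl operators \cite{D1} are
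\[
\D_i(\kappa)f=\frac{\partial f}{\partial x_i}+\kappa\sum_{j\ne i}\frac{f-(i,j)f}{x_i-x_j},\qquad1\le i\le N.
\]

\begin{definition}
Let $\kappa_0\in\mathbb C$. A polynomial $f\in\mathbb C[x_1,\ldots,x_N]$ is singular for $\kappa_0$ if $\D_i(\kappa_0)f=0$ for all $i$. A singular module is an irreducible $S_N$-module of homogeneous singular polynomials.
\end{definition}

The constants count as a singular module. The space of singular polynomials is graded and $S_N$-stable, so it is a direct sum of singular modules. Since $\sum_i\D_i(\kappa)=\sum_i\partial/\partial x_i$, every singular polynomial satisfies
\begin{equation}\label{transl}
f(x_1+t,\ldots,x_N+t)=f(x_1,\ldots,x_N).
\end{equation}

\begin{definition}
Let $m\ge1$ and $n\ge2$ be coprime integers and let $1\le d\le\lfloor N/n\rfloor$. Write $N=dn-1+k(n-1)+\rho$ with $k\ge0$ and $1\le\rho\le n-1$, and set
\begin{align*}
\tau(N,d)&=\bigl(dn-1,(n-1)^k,\rho\bigr),\\
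\lambda(N,d)&=\bigl((m(d+k))^\rho,(m(d+k-1))^{n-1},\ldots,(md)^{n-1},0^{dn-1}\bigr).
\end{align*}
For $k=0$ the second formula means $\bigl((md)^\rho,0^{dn-1}\bigr)$.
\end{definition}

\begin{theorem}\label{main}
Suppose $\kappa_0=-\frac mn$, where $m,n$ are coprime positive integers and $2\le n\le N$. Then the space of singular polynomials is
\[
\mathbb C\oplus M_1\oplus\cdots\oplus M_{\lfloor N/n\rfloor},
\]
where $M_d$ is irreducible of isotype $\tau(N,d)$ and homogeneous of degree $|\lambda(N,d)|$. The lexicographically greatest monomial occurring in $M_d$ is $x^{\lambda(N,d)}$. For every other $\kappa_0\in\mathbb C$ the singular polynomials are constant.
\end{theorem}

The case $\kappa_0=0$ is trivial. From now on $c=-\kappa_0\ne0$.

\section{$S_N$-modules}

Let $S_{N-1}$ be the subgroup permuting $x_2,\ldots,x_N$. A node $b$ in row $i$ and column $j$ of a Ferrers diagram has \emph{content} $\eta(b)=j-i$. We use the branching rule in the following form (see \cite{Mu,OV}). An irreducible $S_N$-module $M$ of isotype $\tau$ is a direct sum of irreducible $S_{N-1}$-modules $M^b$ of isotype $\tau\setminus b$, one for each removable node $b$ of $\tau$. The Murphy element $\omega=\sum_{j=2}^N(1,j)$ acts on $M^b$ by the scalar $\eta(b)$. Distinct removable nodes have distinct contents.

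\begin{definition}
For a singular module $M$ let $\lambda(M)$ be the lexicographically greatest $\alpha$ such that $x^\alpha$ occurs in some element of $M$. Let $a(M)$ be the first entry of $\lambda(M)$.
\end{definition}

Because $M$ is $S_N$-stable, $a(M)$ bounds the degree of its elements in every variable.

\begin{lemma}\label{lead}
Let $N\ge2$, let $M$ be a singular module of isotype $\tau$, and put $a=a(M)$. For a polynomial $f$ let $\pi f\in\mathbb C[x_2,\ldots,x_N]$ be its coefficient of $x_1^a$. Then $\pi M$ is a singular module for $S_{N-1}$, of isotype $\tau\setminus b$ for a removable node $b$, and
\begin{equation}\label{step}
a=c\,(N-1-\eta(b)),\qquad a\ge a(\pi M),\qquad\lambda(M)=(a,\lambda(\pi M)).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in M$ and $j\ge2$. The polynomial $h=(f-(1,j)f)/(x_1-x_j)$ has degree less than $a$ in $x_1$. Hence $\pi h=0$ and $\pi(x_1h)=\pi(f-(1,j)f)$. By the first relation, applying $\pi$ to $\D_j(\kappa_0)f=0$ shows that $\pi f$ is singular in $x_2,\ldots,x_N$. By the second,
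\[
0=\pi\bigl(x_1\D_1(\kappa_0)f\bigr)=\pi\bigl(af-c(N-1-\omega)f\bigr).
\]
Thus $\pi M^b=0$ unless $a=c(N-1-\eta(b))$, and this equation holds for at most one removable node. The map $\pi$ commutes with $S_{N-1}$ and $\pi M\ne0$. So there is exactly one such node, and $\pi M\cong M^b$. The last two assertions in \eqref{step} follow from the definition and the remark after it.
\end{proof}

\section{Nonsymmetric Jack polynomials}

In this section $\kappa$ is an indeterminate. We normalize the Cherednik operators as
\begin{equation}\label{U}
\begin{split}
\U_i(\kappa)&=x_i\D_i(\kappa)-\kappa\sum_{j>i}\bigl(1-(i,j)\bigr)\\
&=x_i\frac{\partial}{\partial x_i}+\kappa\sum_{j\ne i}\frac{x_{\max(i,j)}}{x_i-x_j}\bigl(1-(i,j)\bigr).
\end{split}
\end{equation}
For $\alpha\in\mathbb N_0^N$ let $\alpha^+$ be its nonincreasing rearrangement, and put
\begin{align*}
r(\alpha,i)&=\#\{j:\alpha_j>\alpha_i\}+\#\{j\le i:\alpha_j=\alpha_i\},\\
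\xi_i(\alpha;\kappa)&=\alpha_i+(i-r(\alpha,i))\kappa .
\end{align*}
If $\alpha$ is a partition then $\xi_i(\alpha;\kappa)=\alpha_i$. For $|\beta|=|\alpha|$ write $\beta\vartriangleleft\alpha$ if $\alpha^+$ strictly dominates $\beta^+$, or if $\alpha^+=\beta^+$ and $\alpha$ strictly dominates $\beta$. The nonsymmetric Jack polynomials $\zeta_\alpha$ of Opdam \cite{O} have coefficients in $\mathbb Q(\kappa)$ and the following basic properties \cite[Theorem 2.1, Lemma 2.4, Corollaries 3.2 and 3.3]{KS}; the parameter used in \cite{KS} is $1/\kappa$.

\begin{enumerate}
\item[(J1)] $\zeta_\alpha-x^\alpha$ is a linear combination of the $x^\beta$ with $\beta\vartriangleleft\alpha$, and $\U_i(\kappa)\zeta_\alpha=\xi_i(\alpha;\kappa)\zeta_\alpha$ for all $i$.
\item[(J2)] If $\alpha_i=\alpha_{i+1}$ then $\zeta_\alpha$ is symmetric in $x_i$ and $x_{i+1}$.
\item[(J3)] If $\alpha_N=0$ then setting $x_N=0$ in $\zeta_\alpha$ gives $\zeta_{(\alpha_1,\ldots,\alpha_{N-1})}$.
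\end{enumerate}

We are concerned with rectangles $\lambda=(a^n,0^{N-n})$, where $a\geq1$ and $1\le n\le N$. For these, $\beta\trianglelefteq\lambda$ means just that $|\beta|=na$ and no entry of $\beta$ exceeds $a$. The next formula is a special case of the known evaluation of $\zeta_\alpha(1^N)$ (see Sahi \cite[Theorem 1.3]{S}). We include a direct proof.

\begin{proposition}\label{eval}
If $\lambda=(a^n,0^{N-n})$ then
\[
\zeta_\lambda(1^N)=\prod_{i=1}^n\prod_{j=1}^a\frac{(N-n+i)\kappa+j}{i\kappa+j}.
\]
\end{proposition}

\begin{proof}
For $N=n$ we have $\zeta_\lambda=x^\lambda$. Let $N>n$ and put
\[
u(t)=\zeta_\lambda(t,1^{N-1})=\sum_{j=0}^au_jt^j,\qquad v(t)=\zeta_\lambda(1^{N-1},t)=\sum_{j=0}^av_jt^j .
\]
Evaluate $\U_N(\kappa)\zeta_\lambda=0$ at $(1^{N-1},t)$ and $\U_1(\kappa)\zeta_\lambda=a\zeta_\lambda$ at $(t,1^{N-1})$. By (J2) the results are
\[
v'=n\kappa\,\frac{u-v}{t-1},\qquad au-tu'=(N-n)\kappa\,\frac{u-v}{t-1}=\frac{N-n}{n}\,v'.
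\]
For $0\le j<a$ this gives
\[
n\kappa u_j=(j+n\kappa)v_j-(j+1)v_{j+1},\qquad n(a-j)u_j=(N-n)(j+1)v_{j+1}.
\]
Eliminating $u_j$ we get $(j+1)(a-j+(N-n)\kappa)v_{j+1}=(a-j)(j+n\kappa)v_j$. By the Chu--Vandermonde sum,
\[
v(1)=v(0)\,{}_2F_1\bigl(-a,n\kappa;-a-(N-n)\kappa;1\bigr)=v(0)\prod_{j=1}^a\frac{N\kappa+j}{(N-n)\kappa+j}.
\]
By (J3), $v(0)$ is the value for $N-1$ variables, and the formula follows by induction.
\end{proof}

\section{The two-part case}

Let $m,n,d$ be positive integers with $\gcd(m,n)=1$ and $dn\ge2$; we allow $n=1$. Throughout this section
\[
\kappa_0=-\tfrac mn,\qquad N=dn+n-1,\qquad a=md,\qquad\lambda=(a^n,0^{dn-1}).
\]
These are the data that the induction will attach to the isotype $(dn-1,n)$. We first check that the eigenvalues of $\lambda$ remain distinct from the lower ones at $\kappa_0$. The argument, which examines the entry in position $n+1$, is taken from \cite[Sect.~4]{D3}.

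\begin{lemma}\label{sep}
For each $\beta\vartriangleleft\lambda$ there is an index $i=i(\beta)$ with $\xi_i(\beta;\kappa_0)\ne\lambda_i$.
\end{lemma}

\begin{proof}
Otherwise $n(\beta_i-\lambda_i)=m(i-r(\beta,i))$ for all $i$. Then $m$ divides every $\beta_i$, and $r(\beta,n+1)=n+1-n\beta_{n+1}/m$. Ranks are positive, so $\beta_{n+1}$ is $m$ or $0$.

If $\beta_{n+1}=m$ then $r(\beta,n+1)=1$. So no entry exceeds $m$, and the first $n$ entries are less than $m$, hence zero. This gives $|\beta|\le m(dn-1)<|\lambda|$, a contradiction. If $\beta_{n+1}=0$ then $r(\beta,n+1)=n+1$, so $\beta_j=0$ for all $j>n$. The first $n$ entries are at most $a$ and have sum $na$, so $\beta=\lambda$, again a contradiction.
\end{proof}

\begin{theorem}\label{two}
No singular module $M$ for $\kappa_0$ has $\lambda(M)=((md)^n,0^{dn-1})$.
\end{theorem}

\begin{proof}
Such a module would contain a polynomial $f=x^\lambda+\sum_{\beta\vartriangleleft\lambda}A_\beta x^\beta$ with $A_\beta\in\mathbb C$. By (J1), $f-\zeta_\lambda$ is a $\mathbb C(\kappa)$-linear combination of the $\zeta_\beta$ with $\beta\vartriangleleft\lambda$. Therefore
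\[
\zeta_\lambda=\prod_{\beta\vartriangleleft\lambda}\frac{\U_{i(\beta)}(\kappa)-\xi_{i(\beta)}(\beta;\kappa)}{\lambda_{i(\beta)}-\xi_{i(\beta)}(\beta;\kappa)}\;f .
\]
By Lemma \ref{sep} no denominator vanishes at $\kappa_0$, so $\zeta_\lambda$ specializes there to a polynomial $g$. The first line of \eqref{U} shows that each $\U_i(\kappa_0)$ maps $M$ into $M$. Hence $g\in M$, and \eqref{transl} gives $g(1^N)=g(0^N)=0$.

Now compute $g(1^N)$ from Proposition \ref{eval}. For $1\le i\le n$ and $1\le j\le md$, the only numerator $(dn-1+i)\kappa+j$ that vanishes at $\kappa_0$ is $dn\kappa+dm$. The only denominator $i\kappa+j$ that vanishes there is $n\kappa+m$. Their quotient is $d$, so $g(1^N)\ne0$, a contradiction.
\end{proof}

\begin{example}
For the isotype $(3,2)$ and $\kappa_0=-\frac12$ we have $\lambda=(2,2,0,0,0)$ and
\[
\zeta_\lambda(1^5)=\frac{(4\kappa+1)(4\kappa+2)(5\kappa+1)(5\kappa+2)}{(\kappa+1)(\kappa+2)(2\kappa+1)(2\kappa+2)},
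\]
which takes the value $-2$ at $\kappa_0$.
\end{example}

\section{The general case}

Let $\kappa_0=-c$ again be any nonzero complex number. The inequality in \eqref{step} forces the isotype to be built row by row. The integrality of $a(M)$ determines where a row may end, and Theorem \ref{two} keeps the second row shorter than $n$.

\begin{theorem}\label{shape}
Let $M$ be a singular module other than the constants. Then $c=\frac mn$ for coprime positive integers $m,n$ with $n\ge2$, and for some $d$ with $1\le d\le N/n$ the module $M$ has isotype $\tau(N,d)$ and $\lambda(M)=\lambda(N,d)$. The node $b$ of Lemma \ref{lead} is the last node of the last row.
\end{theorem}

\begin{proof}
We use induction on $N$. For $N=1$ only constants are singular. Let $N\ge2$, and let $\tau$, $a$, $\pi$ and $b$ be as in Lemma \ref{lead}. Then $a$ is a positive integer.

Suppose first that $\pi M=\mathbb C$, so that $\tau\setminus b=(N-1)$. If $b$ were in the first row, \eqref{step} would give $a=0$. Hence $\tau=(N-1,1)$ and $a=cN$. Thus $c$ is a positive rational $\frac mn$ in lowest terms, $N=dn$ for some $d$, and $\lambda(M)=(md,0^{dn-1})$. Theorem \ref{two} excludes $n=1$, and the assertions follow.

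Otherwise, by induction, $c=\frac mn$ with $n\ge2$, and $\pi M$ has isotype $\tau(N-1,d)=(dn-1,(n-1)^k,\rho)$, with $\lambda(\pi M)=\lambda(N-1,d)$. Since $N-1=n(d+k)+\rho-k-1$ and $a(\pi M)=m(d+k)$, the relations \eqref{step} give
\[
0\le a-a(\pi M)=\frac mn\bigl(\rho-k-1-\eta(b)\bigr).
\]
A node added to one of the first $k+1$ rows has content at least $\rho-k$, which this inequality forbids. Two positions remain for $b$.

If $b$ is in row $k+2$, then $\eta(b)=\rho-k-1$ and $a=a(\pi M)$. Suppose $\rho=n-1$. Then this row of $\tau$ has length $n$, so $k=0$ because $\tau$ is a partition. But then $\lambda(M)=((md)^n,0^{dn-1})$, contrary to Theorem \ref{two}. Thus $\rho+1\le n-1$.

If $b$ starts row $k+3$, then $\eta(b)=-k-2$ and $a-a(\pi M)=m(\rho+1)/n$. This is an integer, so $\rho=n-1$ and $a=m(d+k+1)$.

In both cases $\tau=\tau(N,d)$ and $\lambda(M)=(a,\lambda(\pi M))=\lambda(N,d)$.
\end{proof}

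\begin{corollary}\label{unique}
Two singular modules for $\kappa_0$ with the same isotype are equal.
\end{corollary}

\begin{proof}
We use induction on $N$. By Theorem \ref{shape} the trivial isotype belongs only to the constants, and any other isotype $\tau$ determines $\lambda(M)$ and $b$. So singular modules $M,M'$ of isotype $\tau$ have the same degree, the same $a$, and the same map $\pi$, and $\pi M=\pi M'$ by induction.

Let $\phi:M\to M'$ be an $S_N$-isomorphism. Both $\pi$ and $\pi\phi$ are $S_{N-1}$-maps of $M$ onto $\pi M$, whose isotype occurs once in $M$. By Schur's lemma we can rescale $\phi$ so that $\pi\phi=\pi$. Then every element of $(1-\phi)M$ has degree less than $a$ in $x_1$. If this space were nonzero, it would be a singular module of isotype $\tau$ with a smaller value of $a$, which is impossible. Hence $\phi f=f$ for all $f\in M$, and $M=M'$.
\end{proof}

\section{Existence}

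Fix $c=\frac mn$ with $m,n$ coprime and positive and $n\ge2$. We shall apply Dunkl operators to an element of a suitable ideal until it becomes singular, and identify the result by Theorem \ref{shape}. The ideals are those of Etingof and Stoica \cite[Sect.~5]{ES}. They are built from the following known polynomials (see \cite[Proposition 3.1]{CE}).

\begin{lemma}\label{seed}
In $n$ variables let $G=\prod_{j=1}^n(1-x_jz)^c$, and let $g_i$ be the coefficient of $z^m$ in $F_i=G/(1-x_iz)$. Then $g_1,\ldots,g_n$ are nonzero singular polynomials, homogeneous of degree $m$ and permuted by $S_n$.
\end{lemma}

\begin{proof}
For $j\ne i$ we have
\[
\frac{\partial F_i}{\partial x_j}=\frac{-czF_i}{1-x_jz}=c\,\frac{F_i-F_j}{x_j-x_i},
\]
so $\D_j(\kappa_0)g_i=0$. In $\sum_iF_i=nG-c^{-1}z\,\partial G/\partial z$ the coefficient of $z^m$ vanishes, because $n=m/c$. Thus $\sum_ig_i=0$, and $\D_i(\kappa_0)g_i=0$ as well. For $j\neq i$ the coefficient of $x_j^m$ in $g_i$ is $(-1)^m\binom cm\ne0$.
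\end{proof}

\begin{definition}
Let $N\ge dn$, and let $\A$ be a partition of the set $\{1,\ldots,N\}$ into $d$ blocks of size $n$ and $N-dn$ singletons. Let $J_\A$ be the ideal generated by the polynomials $g_1,\ldots,g_n$ written in the variables of each block of size $n$. Put $I_d(N)=\bigcap_\A J_\A$.
\end{definition}

The ideal $I_d(N)$ is nonzero, graded and $S_N$-stable, and its elements vanish whenever $dn$ of the variables are zero. Among $d$ disjoint blocks at least one avoids the last $d-1$ indices, so
\begin{equation}\label{incl}
I_1(N-d+1)\subset I_d(N).
\end{equation}
The proof of the next lemma follows Berkesch Zamaere, Griffeth and Sam \cite[Sect.~2]{BGS}.

\begin{lemma}\label{stable}
Each $\D_i(\kappa_0)$ maps $I_d(N)$ into itself.
\end{lemma}

\begin{proof}
Let $f\in I_d(N)$, fix $\A$, and let $B$ be the block containing $i$. By \eqref{transl} the generators of $J_\A$ are polynomials in differences of variables from the same block. For $j\notin B$ the form $x_i-x_j$ is not in the span of these differences, so it is not a zero divisor modulo $J_\A$. Since $f-(i,j)f\in J_\A$, we get $(f-(i,j)f)/(x_i-x_j)\in J_\A$.

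The other terms of $\D_i(\kappa_0)$ form the Dunkl operator $\D_i^B$ in the variables of $B$, which annihilates each generator $g$ of $J_\A$. So for any polynomial $p$,
\[
\D_i^B(pg)=\frac{\partial p}{\partial x_i}\,g+\kappa_0\sum_{j\in B,\,j\ne i}\frac{p-(i,j)p}{x_i-x_j}\,(i,j)g\in J_\A .
\]
Hence $\D_i(\kappa_0)f\in J_\A$ for every $\A$.
\end{proof}

\begin{theorem}\label{exist}
For $d\ge1$ and $N\ge dn$ there is a singular module of isotype $\tau(N,d)$.
\end{theorem}

\begin{proof}
Let $f\in I_d(N)$ be nonzero and homogeneous, of degree at most $p$ in each variable. Dunkl operators preserve this bound and lower the total degree. Applying them as long as a nonzero result is possible, we reach a singular polynomial in $I_d(N)$. Its $S_N$-span contains a singular module $M\subset I_d(N)$ with $a(M)\le p$, and $M\ne\mathbb C$. By Theorem \ref{shape}, $M$ has isotype $\tau(N,e)$ for some $e$. The monomial $x^{\lambda(N,e)}$ omits the last $en-1$ variables, whereas $M$ vanishes when the last $dn$ variables are zero. Hence
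\begin{equation}\label{bound}
e\le d,\qquad a(M)=m\left\lfloor\frac{N-e}{n-1}\right\rfloor\le p .
\end{equation}
In particular $I_1(N)$ contains a singular module of isotype $\tau(N,1)$ for every $N\ge n$.

Now let $K>d$ and $N=K(n-1)+d-1$. The module just found in $I_1(K(n-1))$ has degree $m(K-1)$ in each variable, and by \eqref{incl} it lies in $I_d(N)$. So we may take $p=m(K-1)$ above. If $e<d$ then $\lfloor(N-e)/(n-1)\rfloor\ge K$, contrary to \eqref{bound}. Thus $e=d$, and the theorem holds for arbitrarily large $N$. Finally, for $N>dn$ the map $\pi$ takes a singular module of isotype $\tau(N,d)$ to one of isotype $\tau(N-1,d)$, by Theorem \ref{shape}. This gives all $N\ge dn$.
\end{proof}

Theorem \ref{shape}, Corollary \ref{unique} and Theorem \ref{exist} together prove Theorem \ref{main}.

\section{Concluding remarks}

In \cite{D3} the modules are indexed by pairs $(m_0,n_0)$ of positive integers with $2\le n_0\le N$ and $m_0/n_0\notin\mathbb Z$. Such a pair corresponds to our $M_d$ by $d=\gcd(m_0,n_0)$ and $(m_0,n_0)=(dm,dn)$. Theorem \ref{main} thus assigns to each pair exactly one irreducible module of singular polynomials for $-m_0/n_0$, of isotype $(n_0-1,(n-1)^k,\rho)$, and shows that there are no others besides the constants. Each $M_d$ is defined over $\mathbb Q$, being an isotypic component of the solution space of a rational linear system. The list of singular values in \cite{DJO} was not assumed, and is recovered for $S_N$.

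By uniqueness, $M_d$ is the module constructed in \cite{D2}. As in \cite{D3}, it therefore has the basis found there, consisting of the specializations at $\kappa_0$ of the $\zeta_\alpha$ with $\alpha$ a reverse lattice permutation of $\lambda(N,d)$. That description is a result of \cite{D2}, and we have neither used nor reproved it.

\end{document}
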